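# Sharp self-trapping transition in the eigenstates of interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the excited eigenstates of the Bose-Hubbard chain undergo a first-order transition as a function of the scaled tunneling strength, at every scaled energy. The transition line follows from an exact formula for the microcanonical entropy, which also yields two-sided bounds on the eigenvectors' information dimension in Fock space. Near the top of the spectrum the bounds close, and the dimension jumps between values tending to 0.783 and 0.452. Typical eigenvectors are extended throughout the phase diagram.

---

The share of Hilbert space covered by an eigenstate is a standard indicator of many-body quantum chaos. For non-integrable Hamiltonians it is usually obtained by exact diagonalization, at sizes where a transition is hard to tell from a crossover. For the Bose-Hubbard Hamiltonian (BHH), Pausch, Carnio, Rodríguez and Buchleitner [1] found numerically that the generalized fractal dimensions (GFD) rise from a non-ergodic regime to a plateau near the random matrix values as $\eta=J/UN$ grows. At mid-spectrum they placed the change within $\eta\in[0.15,0.2]$, and left open whether it becomes sharp in the thermodynamic limit. Subsequent work [2] extended this finite-size picture to embedded ensembles, other densities and specific initial states.

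A natural mechanism is self-trapping, familiar from the classical discrete nonlinear Schrödinger equation [3]. There, rigorous variational formulas that split the field into a soliton and a free background are known in three or more dimensions [4], and we borrow this picture. For the BHH, condensation of energy was proved at $J=0$ [5]. Related transitions were derived for the integrable attractive Bose gas [6]. These works concern ensembles, and do not determine the GFD of individual eigenvectors.

Here we treat the quantum chain at arbitrary $\eta$, without assuming eigenstate thermalization or random matrix statistics. We prove that (i) one variational problem fixes the density of states and bounds the information dimension from both sides, (ii) every scaled energy has a unique first-order self-trapping transition, located at mid-spectrum in $1/12<\eta<1/7$, (iii) at high energies the information dimension itself is discontinuous there, with asymptotically exact values on both sides, and (iv) typical eigenvectors are never localized in Fock space.

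We consider $N=L$ bosons on $L$ sites with hard walls, and set $J=1$ and $g=1/\eta$. The substitution $b_j\to(-1)^jb_j$ leaves all Fock-state intensities unchanged and gives

$$H=T+V,\qquad T=\sum_{j<L}(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j),\qquad V=\frac{g}{2L}\sum_j n_j(n_j-1).\tag{1}$$

As in Ref. [1], we let $L\to\infty$ at fixed $\eta\in(0,\infty)$ and fixed $\epsilon=(E-E_{\min})/(E_{\max}-E_{\min})\in(0,1)$. The information dimension is $\tilde D_1=S_1(\psi)/\ln\mathcal N$, where $S_1$ is the Shannon entropy of the intensities $|\langle\boldsymbol n|\psi\rangle|^2$ and $\ln\mathcal N=L\ln4+O(\ln L)$. Using a parity-adapted basis changes $S_1$ by at most $\ln2$. Upper bounds on $\tilde D_1$ also hold for all $\tilde D_q$ with $q>1$.

Take any orthonormal eigenbasis of the full space or of one parity sector, and let $\mathcal W_\delta$ consist of its members with scaled energy within $\delta$ of $\epsilon$. An inequality holds for *typical* eigenvectors if, for every $\kappa>0$ and all sufficiently small $\delta>0$, the fraction of $\mathcal W_\delta$ violating it by more than $\kappa$ decays exponentially in $L$.

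Two ingredients enter the solution. The first is the ideal Bose gas with occupations $\nu(p)=[\exp(A-B\cos p)-1]^{-1}$, $A>|B|$. Its density, kinetic energy and entropy per site are

$$\rho=\overline{\nu},\qquad k=\overline{2\nu\cos p},\qquad \sigma_0(\rho,k)=\overline{s(\nu)},\tag{2}$$

where the bar averages over $p\in[-\pi,\pi]$ and $s(x)=(1+x)\ln(1+x)-x\ln x$. Its site occupations are conditionally independent Poisson variables with means $|\alpha_j|^2$, where $\alpha$ is the stationary circular complex Gaussian field with spectral density $\nu$. We denote their Shannon entropy per site by $h(\rho,k)$.

The second ingredient is a soliton holding a fraction $a$ of the bosons, with energy per site

$$\mathcal E(a)=\sup_{\phi\ge0,\ \|\phi\|^2=a}\ \sum_{j\in\mathbb Z}\Big(2\phi_j\phi_{j+1}+\frac g2\phi_j^4\Big)\equiv2a+a\,w(ga).\tag{3}$$

We show below that $E_{\min}/L\to-2$ and $E_{\max}/L\to2+w(g)$. Hence $\epsilon$ corresponds to the energy per particle $e=[4+w(g)]\epsilon-2$. Define

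$$\sigma=\max\big\{\sigma_0(1-a,k):\ 0\le a\le1,\ |k|\le2(1-a),\ -2a\le e-k\le\mathcal E(a)\big\},\tag{4}$$

and let $\mathcal M$ be the set of maximizing pairs $(a,k)$.

**Theorem 1.** *As $L\to\infty$ and then $\delta\to0$, $L^{-1}\ln|\mathcal W_\delta|\to\sigma$. Typical eigenvectors obey*

$$\min_{\mathcal M}h(1-a,k)-\sigma\ \le\ \tilde D_1\ln4\ \le\ \max_{\mathcal M}h(1-a,k),\tag{5}$$

$$\min_{\mathcal M}a\,w(ga)\ \le\ \langle\psi|V|\psi\rangle/L\ \le\ \max_{\mathcal M}ga^2/2.\tag{6}$$

The phase diagram is thus encoded in the maximizers.

**Theorem 2.** *For every $\epsilon\in(0,1)$ there is an $\eta_c(\epsilon)\in(0,\infty)$ with the following properties. For $\eta>\eta_c$ the only maximizer has $a=0$. For $\eta<\eta_c$ all maximizers have $a>0$, and $a$ stays bounded away from zero as $\eta\uparrow\eta_c$. On the line $\eta=\eta_c(\epsilon)$, the entropy $\sigma$ is not differentiable in the energy. Moreover,*

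$$1/12<\eta_c(1/2)<1/7.\tag{7}$$

By Eq. (6), the interaction energy per particle of individual eigenvectors jumps from zero to a positive value at $\eta_c$. Below $\eta_c$ they are non-ergodic, with $\tilde D_q\le\max_{\mathcal M}s(1-a)/\ln4<1$ for $q\ge1$. The interval (7) excludes the extrapolated range $[0.15,0.2]$. It contains the value $\eta\approx0.1$, where the data of Ref. [1] rise steeply, and the bandwidth estimate $\eta\approx1/8$ of Ref. [2].

The bounds (5) close when $\sigma$ is small, although the window still holds exponentially many levels. Indeed, $h_P(\rho)\le h\le h_P(\rho)+\sigma_0$, with

$$h_P(\rho)=\rho(\gamma-\ln\rho)+\sum_{m\ge2}\Big(\frac{\rho}{1+\rho}\Big)^m\ln m\tag{8}$$

and $\gamma$ Euler's constant. Along the transition line, $\sigma\to0$ as $\epsilon\to1$, while the jump of $a$ tends to $2/3$.

**Theorem 3.** *For every $\kappa>0$ there is an $\epsilon_0<1$ such that, for each $\epsilon\in(\epsilon_0,1)$ and all $\eta$ sufficiently close to $\eta_c(\epsilon)$, typical eigenvectors have $\tilde D_1$ within $\kappa$ of*

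$$\frac{h_P(1)}{\ln4}\approx0.783\quad(\eta>\eta_c),\qquad\qquad\frac{h_P(1/3)}{\ln4}\approx0.452\quad(\eta<\eta_c).\tag{9}$$

At these energies the singularity is therefore stronger than the kink contemplated in Ref. [1].

We finally turn to delocalization. The lower bound in Eq. (5) is strictly positive whenever $e\ne0$. It vanishes on the curve $e=0$, where almost all levels accumulate. There we use an uncertainty relation between the Fock basis and its time evolution, an idea introduced for single-particle eigenfunctions in Ref. [7].

**Theorem 4.** *For every $\eta>0$, all but a vanishing fraction of the eigenvectors carry weight $o(1)$ on every set of at most $4^{L/8}$ Fock states. In particular, they have $\tilde D_1\ge1/8-o(1)$.*

We have thus shown that the self-trapped phase of the BHH ends on a first-order line, and that typical eigenvectors are extended on both sides of it. The discontinuity of $\tilde D_1$ is proved only above an energy $\epsilon_0$ that we have not evaluated. At $\epsilon=1/2$ the transition is established through the entropy and the eigenvectors' interaction energy, but we do not prove that $\tilde D_1$ jumps there. Our results say nothing about level statistics. Nor should the phase $a=0$ be equated with exact ergodicity, since neighboring occupations in the gas have covariance $k^2/4$, so that $h<\ln4$ unless $e=0$. Whether typical eigenvectors attain the upper bound in Eq. (5) remains open.

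---

# Supplemental Material

Below, $S$ is the von Neumann entropy, $KL$ is the relative entropy, and $\Delta$ deletes off-diagonal elements in the Fock basis. The adjacency matrix of the chain is $\tau$.

## Ideal gas, soliton energy and maximizers

We use the standard thermodynamics of the one-dimensional ideal gas. The map $(A,B)\mapsto(\rho,k)$ is a diffeomorphism onto $|k|<2\rho$, and $B$ has the sign of $k$. The function $\sigma_0$ is the maximum of $\overline{s(\nu)}$ over all occupations with given $(\rho,k)$. It is strictly concave inside this cone, vanishes continuously on its boundary, and satisfies

$$d\sigma_0=A\,d\rho-\tfrac12B\,dk.\tag{S1}$$

Rescaling $\phi$ in Eq. (3) gives $w(g)=\sup_{\|\phi\|=1}[\frac g2\sum\phi_j^4-b^2]$, where $b^2=\sum(\phi_{j+1}-\phi_j)^2$. Thus $w$ is convex, nondecreasing and Lipschitz, and

$$g/2-2\le w(g)\le g^2/16,\qquad w(g)\sim g^2/48\quad(g\to0).\tag{S2}$$

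The two bounds follow from a single-site $\phi$ and from $\max\phi_j^2\le b$. For the asymptotics, let $f$ interpolate $\phi$ linearly. Then $\|f\|\le1$, $\|f'\|=b$, and $|\sum\phi_j^4-\int f^4|\le\int|(f^4)'|\le4b^2$. The sharp inequality $\int f^4\le\|f\|^3\|f'\|/\sqrt3$ [8] gives $w\le g^2/[48(1-2g)]$ for $g<1/2$. Sampling its optimizer, a hyperbolic secant, gives the matching lower bound. In particular, $w$ is strictly increasing.

For $-2<e<\mathcal E(1)$ we have $\sigma>0$: take $a=0$ if $e<2$, and otherwise $k=0$ with $a$ close to 1. Maximizers therefore lie inside the cone. They also satisfy

$$k=e-\mathcal E(a).\tag{S3}$$

For $e\le0$, the tangent plane at $(1,e)$ and $k\le e+2a$ give $\sigma_0(1-a,k)\le\sigma_0(1,e)-(A-|B|)a$, so $a=0$. For $e>0$, the best $k$ at given $a$ is $\max\{0,e-\mathcal E(a)\}$. The value $k=0$ is never optimal, since there $B=0$ and lowering $a$ gains entropy to first order. This proves Eq. (S3), and shows that $k\neq0$ whenever $e\ne0$.

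By compactness and Eq. (S3), $\sigma$ is continuous in $(g,e)$, and limits of maximizers are maximizers.

## Fock-space entropy of the gas

Let $\omega\propto\exp(-A\hat N+BT/2)$ on the Fock space of the chain.

**Lemma.** *If states $\varrho$ have mean particle number $O(L)$ and $KL(\varrho\|\omega)=o(L)$, then $S(\Delta\varrho)/L\to h(\rho,k)$. Moreover, $h\le s(\rho)$, $h_P\le h\le h_P+\sigma_0$, and $h>\sigma_0$ if $k\ne0$.*

*Proof.* The state $\omega$ is a Gaussian mixture of coherent states $|\alpha\rangle$, with bounded covariance $C=[\exp(A-B\tau/2)-1]^{-1}$. Let $P(\alpha,\boldsymbol n)$ be the joint law of the field and the occupations. Put $Q(\alpha,\boldsymbol n)=\langle\boldsymbol n|\varrho|\boldsymbol n\rangle P(\alpha|\boldsymbol n)$. Monotonicity of $KL$ and the chain rule give

$$KL(Q_\alpha\|P_\alpha)+\mathbb E_Q\,KL(Q_{\boldsymbol n|\alpha}\|P_{\boldsymbol n|\alpha})=o(L).$$

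We combine three couplings.

1. By Marton's inequality [9], any law can be coupled to a product law on $L$ coordinates with at most $\sqrt{L\,KL/2}$ expected mismatches. So $\boldsymbol n$ differs at $o(L)$ sites from independent Poisson variables with means $|\alpha_j|^2$.
2. By Talagrand's inequality [9], the squared quadratic transport distance to a Gaussian law is at most a constant times $\|C\|\,KL$. So $Q_\alpha$ is within mean squared distance $o(L)$ of $P_\alpha$.
3. Let $C'$ be the covariance of the stationary field on $L$ sites. Polynomials in $\tau$ differ from their infinite-chain counterparts only near the ends, so $\|C-C'\|_1=o(L)$. The Powers–Størmer inequality $\|C^{1/2}-C'^{1/2}\|_2^2\le\|C-C'\|_1$ then couples $P_\alpha$ to the stationary field $\alpha'$, again within $o(L)$.

Poisson variables with means $x,x'$ can be made to differ with probability at most $|x-x'|$. By Cauchy-Schwarz, $\mathbb E\sum_j\big||\alpha_j|^2-|\alpha_j'|^2\big|=o(L)$. Hence $\boldsymbol n$ and the stationary occupations differ on a mean fraction $\zeta\to0$ of the sites. Specifying the mismatches and their values costs an entropy per site of at most

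$$-\zeta\ln\zeta-(1-\zeta)\ln(1-\zeta)+\zeta\,s\big(O(1)/\zeta\big)\to0,$$

which proves the limit.

Subadditivity gives $h\le s(\rho)$. Next, $S(\Delta\omega)$ is the conditional entropy of $\boldsymbol n$ given $\alpha$, plus their mutual information. In the bulk, $X=|\alpha_j|^2$ is exponential and $n_j$ is geometric, both with mean $\rho$. The conditional entropy per site therefore tends to $\mathbb E[X-X\ln X+\ln n_j!]=h_P(\rho)$. By Holevo's bound, the mutual information lies between 0 and $S(\omega)=L\sigma_0+o(L)$.

Finally, $\Delta$ acts site by site and cannot increase the total correlation among disjoint bonds. So $S(\Delta\omega)-S(\omega)$ is at least the sum of the same quantity over those bonds. Bulk bonds converge to a state with $\langle b_j^\dagger b_{j+1}\rangle=k/2$, which is not diagonal if $k\ne0$. Each then contributes an amount bounded away from zero. ∎

## Density of states and structure of typical eigenvectors

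*Isolating the soliton.* Let $K_0=\lceil L^{3/4}\rceil$ and $R_0=\lceil L^{1/4}\rceil$, and choose integers $K\in[K_0,2K_0)$ and $R\in[R_0,2R_0)$. For a Fock state $\boldsymbol n$, let $\Lambda$ be the set of sites within distance $R$ of a site with $n_j>K$. Let $M$ be the number of bosons in $\Lambda$. Then $|\Lambda|=O(\sqrt L)$, and the label $\ell=(\Lambda,M)$ takes $\exp[o(L)]$ values.

Let $\Phi(\boldsymbol n)$ be the sum of $T_{\boldsymbol{nn}'}$ over all $\boldsymbol n'$ with a different label. A full row sum of $T$ is at most $3L$. A hop can change $\Lambda$ only if some $n_j\in\{K,K+1\}$, which happens for a fraction at most $2L/K_0^2$ of the values of $K$. Otherwise only hops across the boundary of $\Lambda$ change the label, and each bond lies on that boundary for at most one $R$. The average of $\Phi(\boldsymbol n)$ over $K$ and $R$ is therefore $O(L^{3/4})$, uniformly in $\boldsymbol n$.

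Now let $\mathcal S$ be an orthonormal set of eigenvectors with energies $eL+o(L)$, and let $\varrho$ be their uniform mixture. Fix $K,R$ with $\operatorname{Tr}\varrho\Phi=O(L^{3/4})$. Let $\chi_\ell$ project on a label, and write $\chi_\ell\varrho\chi_\ell=\lambda_\ell\varrho_\ell$ with $\operatorname{Tr}\varrho_\ell=1$. An eigenvector satisfies

$$\langle\chi_\ell\psi|H-E|\chi_\ell\psi\rangle=-\langle\chi_\ell\psi|T|(1-\chi_\ell)\psi\rangle,$$

and the moduli of these terms sum to at most $\langle\psi|\Phi|\psi\rangle$. Hence

$$\sum_\ell\lambda_\ell\,|\operatorname{Tr}\varrho_\ell H-eL|=o(L).\tag{S4}$$

Let $\tilde\varrho_\ell$ arise from $\varrho_\ell$ by tracing out $\Lambda$ and replacing it with the vacuum. Put $a_\ell=M/L$ and $k_\ell=\operatorname{Tr}\tilde\varrho_\ell T/L$, so that $|k_\ell|\le2(1-a_\ell)$.

In $\varrho_\ell$, hopping across the boundary of $\Lambda$ has zero mean because $M$ is fixed. The interaction outside $\Lambda$ lies in $[0,gK/2]$. The Hamiltonian inside $\Lambda$ is at least $-2M$. It is at most its largest row sum, which does not exceed $L\mathcal E(a_\ell)+2\sqrt{|\Lambda|L}$. Thus

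$$-2a_\ell\le\operatorname{Tr}\varrho_\ell H/L-k_\ell\le\mathcal E(a_\ell)+o(1).\tag{S5}$$

Applied to the top eigenvector, Eqs. (S4) and (S5) give $E_{\max}/L\le2+w(g)+o(1)$. A condensate in a nearly optimal orbital attains this value. Likewise $H\ge-2L$, and a condensate in the lowest standing wave attains $-2L+O(1)$.

*Upper bound on the level count.* The label and the sites in $\Lambda$ carry entropy $o(L)$, and measuring the label cannot lower the entropy. Therefore

$$\ln|\mathcal S|\le\sum_\ell\lambda_\ell S(\tilde\varrho_\ell)+o(L),\qquad S(\Delta\varrho)=\sum_\ell\lambda_\ell S(\Delta\tilde\varrho_\ell)+o(L).\tag{S6}$$

For the state $\omega$ with any fixed parameters $(\rho,k)$,

$$0\le\frac{KL(\tilde\varrho_\ell\|\omega)}L=\sigma_0(\rho,k)+A(1-a_\ell-\rho)-\frac B2(k_\ell-k)-\frac{S(\tilde\varrho_\ell)}L+o(1).\tag{S7}$$

Since $\sigma_0$ is the infimum of its tangent planes, $\limsup S(\tilde\varrho_\ell)/L\le\sigma_0(1-a,k)$ whenever $(a_\ell,k_\ell)\to(a,k)$. By Eqs. (S4) and (S5), after discarding labels of total weight $o(1)$, every such limit is admissible in Eq. (4). All entropies are $O(L)$, so $\ln|\mathcal S|\le\sigma L+o(L)$.

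*Lower bound on the level count.* Take $(a,k)\in\mathcal M$ and $\delta>0$. Choose a profile $\phi$ on sites $2,\dots,r$ whose value in Eq. (3) is within $\delta$ of $\mathcal E(a)$, and condense $\lfloor aL\rfloor$ bosons in it. Leave sites 1 and $r+1$ empty, and put one boson on site $L$. Place the other bosons in a standing-wave Fock state of the remaining segment, with energy within $\delta L$ of $kL$. Filling narrow bins of modes according to $\nu(p)$ yields at least $\exp[\sigma L-o(L)]$ orthonormal states of this kind.

The condensate has energy variance $O(L)$. On the segment, $\langle n_j(n_j-1)\rangle\le2\langle n_j\rangle^2=O(1)$, so its interaction has mean $O(1)$ and second moment $O(L)$. The junction bonds contribute $O(\sqrt L)$ in norm. By Eq. (S3), each trial state $\varphi$ therefore satisfies $\|(H-eL)\varphi\|\le2\delta L+O(\sqrt L)$.

The trial states are orthogonal to all their mirror images. Their normalized even and odd combinations are thus orthonormal, with residuals at most $\sqrt2$ times larger. In every case, at least half of the weight lies within $5\delta L$ of $eL$. Taking the trace of the spectral projector gives at least $\exp[\sigma L-o(L)]$ levels in this window, in either parity sector.

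*Typical eigenvectors.* Suppose that $\ln|\mathcal S|=\sigma L+o(L)$. Then $S(\tilde\varrho_\ell)/L\to\sigma$ outside labels of total weight $o(1)$. Every limit point of $(a_\ell,k_\ell)$ belongs to $\mathcal M$, and along the corresponding subsequence Eq. (S7) gives $KL(\tilde\varrho_\ell\|\omega)=o(L)$.

By the Lemma and Eq. (S6), $S(\Delta\varrho)/L$ lies asymptotically between $\min_{\mathcal M}h$ and $\max_{\mathcal M}h$. The entropy of a mixture obeys

$$S(\Delta\varrho)-\ln|\mathcal S|\le\frac1{|\mathcal S|}\sum_{\psi\in\mathcal S}S_1(\psi)\le S(\Delta\varrho),$$

so Eq. (5) holds on average over $\mathcal S$. So does Eq. (6), by Eq. (S3), because $V$ commutes with $\chi_\ell$ and

$$\operatorname{Tr}\varrho_\ell H/L-k_\ell-2a_\ell\le\operatorname{Tr}\varrho_\ell V/L\le ga_\ell^2/2+o(1).$$

Consider now the members of $\mathcal W_\delta$ that violate one given inequality by more than $\kappa$. If their number had upper exponential growth rate at least $\sigma$ for every $\delta>0$, a diagonal sequence would produce sets $\mathcal S$ contradicting these averages. Their rate is thus below $\sigma$ for small $\delta$. Comparison with the lower bound on the level count proves Theorem 1. ∎

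## Existence and location of the transition

*Solitons cannot be small.* Let $0<e<2$, let $(A,B)$ belong to $(\rho,k)=(1,e)$, and put $r=A/B$. The product $\nu(p)(r-\cos p)$ increases with $\cos p$. The mean of $\cos p$ with weight $\nu$ is therefore at least its mean with weight $(r-\cos p)^{-1}$. This reads $e/2\ge r-\sqrt{r^2-1}$, or $r-1\ge(2-e)^2/4e$.

For a maximizer with $a>0$, concavity requires $-Aa+B\mathcal E(a)/2\ge0$. Consequently,

$$\frac{g^2a^2}{16}\ge w(ga)\ge\frac{(2-e)^2}{2e}.\tag{S8}$$

*The branches cross only once.* Suppose that $a>0$ is optimal at $(g_1,e_1)$, with $e_1<2$. Keep $a$ and $g_1$ fixed, and define

$$F(e)=\sigma_0\big(1-a,e-\mathcal E(a)\big)-\sigma_0(1,e),\qquad e_1\le e<2.$$

The entropy of the gas increases with $\rho$ at fixed $B$, and decreases with $B>0$ at fixed $\rho$. At a zero of $F$, the more dilute gas therefore has the smaller $B$, and Eq. (S1) gives $F'>0$. Since $F(e_1)\ge0$, we obtain $F>0$ on $(e_1,2)$.

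At fixed $\epsilon$, raising $g$ strictly raises $e$ and cannot lower $\mathcal E(a)$. Also, $a=0$ is never optimal for $e\ge2$. Hence, once some $a>0$ is optimal, $a=0$ is not optimal at any larger $g$. Equation (S8) excludes $a>0$ for small $g$, whereas $e\ge2$ for large $g$. This defines a unique $g_c=1/\eta_c$.

By continuity, $a=0$ is still optimal at $g_c$, which forces $e<2$ there. Equation (S8) then keeps $a$ away from zero as $g\downarrow g_c$, so a positive maximizer also exists at $g_c$. As a function of energy, $\sigma$ dominates two smooth branches that touch it at this point with different slopes. It is therefore not differentiable.

*Mid-spectrum.* At $\epsilon=1/2$ we have $e=w(g)/2$. Since $w(12)\ge4$, it follows that $g_c<12$.

For $g=7$, let $\|\phi\|=1$ and $x=\max\phi_j^2$. If $x\le1/2$, the sum in Eq. (3) is at most $2+7x/2<4$. For $x\ge1/2$, optimizing the impurity bound $\tau+\lambda|j\rangle\langle j|\le\sqrt{4+\lambda^2}$ over $\lambda$ gives

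$$2\sum_j\phi_j\phi_{j+1}\le2\sqrt{1-x^2}\le\tfrac12+2(1-x^2).$$

Together with $\sum\phi_j^4\le x^2+(1-x)^2$, this bounds the sum by $6-7x+5x^2\le4$. Thus $w(7)\le2$ and $e\le1$.

By Eq. (S8), a positive maximizer would have $a\ge\sqrt8/7>0.4$, and hence $\sigma\le s(0.6)<1.06$. However, the occupations $1+0.8\,\mathrm{sgn}(\cos p)$ have $k=3.2/\pi>1$, so

$$\sigma_0(1,e)\ge\tfrac12[s(1.8)+s(0.2)]>1.18.$$

This contradiction gives $g_c>7$ and proves Theorem 2. ∎

## Jump of the information dimension

Let $\epsilon\to1$ along the transition line. Since $4\epsilon-2\le e<2$, we have $e\to2$, $g_c\to0$ and $\sigma=\sigma_0(1,e)\to0$.

For $s(\rho)>\sigma$, define $d(\rho)$ by $\sigma_0(\rho,2\rho-d)=\sigma$ with $2\rho-d>0$. Equation (S1) gives $d'=-2\mu/B<0$, where $\mu=A-B$. Maximality of $\sigma$ and Eq. (S3) imply

$$G(a)\equiv\frac{a\,w(ga)}{d(1-a)-d(1)}\le1,\tag{S9}$$

with equality at every positive maximizer.

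The following asymptotics hold uniformly for $\rho\in[1/10,1]$. Since $\sigma\to0$, we have $B\to\infty$. The Bessel series $\rho=\sum_{m\ge1}\exp(-mA)I_0(mB)$ then gives $\mu\to0$ and $\rho\sim(2B\mu)^{-1/2}$. Substituting $p=y/\sqrt B$ in Eq. (2), dominated convergence yields

$$\sigma\sqrt B\to c_0=\int_{\mathbb R}\frac{dy}{2\pi}\,s\Big(\frac1{\exp(y^2/2)-1}\Big).$$

Hence $B\sim B_0\equiv c_0^2/\sigma^2$, independently of $\rho$, and $-d'(\rho)\sim(B_0\rho)^{-2}$. Integrating and using Eq. (S2),

$$G(a)\sim\frac{g^2B_0^2}{48}\,a^2(1-a),\qquad0<a\le9/10.$$

For $a>9/10$, monotonicity of $d$ bounds $G$ by the same prefactor times $1/9+o(1)$. This is less than the maximum $4/27$ of $a^2(1-a)$, attained only at $a=2/3$. All positive maximizers therefore tend to $2/3$.

Now fix $\epsilon$ close to 1. As $\eta\uparrow\eta_c$, the maximizers approach the positive maximizers on the line, whereas $a=0$ for $\eta>\eta_c$. By Eq. (5) and the Lemma, $\tilde D_1\ln4$ lies within $\sigma$ of the interval spanned by $h_P(1-a)$ over $\mathcal M$. Theorem 3 follows. ∎

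## Delocalization at the maximum of the density of states

Let $\mathcal U(t)=\exp(-iTt)$ and $u=\exp(-i\tau t)$. We first show that there is a $t_0$ such that, for each fixed $t\ge t_0$ and all large $L$,

$$\sum_{\boldsymbol m,\boldsymbol n}|\mathcal U_{\boldsymbol{mn}}(t)|^4\le\exp(0.862L).\tag{S10}$$

Let $Z$ and $Z'$ be diagonal matrices of independent uniform phases $z_j$ and $z'_j$. Put $W=u^\dagger Z'u$ and $f(x)=\mathbb E_z|\det(1-xZW)|^{-2}$ for $0\le x<1$. The bosonic trace formula (MacMahon's master theorem) reads

$$\det(1-xZW)^{-1}=\sum_{\boldsymbol m,\boldsymbol n}x^{|\boldsymbol n|}z^{\boldsymbol n}z'^{\boldsymbol m}|\mathcal U_{\boldsymbol{mn}}|^2,$$

where all particle numbers are summed over. By Parseval's identity, the left side of Eq. (S10) is at most $x^{-2L}\mathbb E_{z'}f(x)$.

Taking the Schur complement at site $j$, the determinant equals $1-xz_j\theta_j$ times a factor independent of $z_j$. Here $\theta_j$ is a transfer function of the unitary matrix $W$ and does not depend on $z_j$. It is analytic in $|x|<1$, bounded by 1, and equal to $W_{jj}$ at $x=0$. With $y_j=|W_{jj}|$, the Schwarz–Pick lemma gives $|\theta_j|\le(y_j+x)/(1+y_jx)$.

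The expansion in $z_j$ is geometric. Under the Parseval weights of $f$, the mean of $n_j$ is therefore a weighted average of

$$\frac{|x\theta_j|^2}{1-|x\theta_j|^2}\le\frac{x^2(y_j+x)^2}{(1-x^2)(1+2y_jx+x^2)}\le\frac{x^2(y_j+x^2)}{1-x^4}.$$

Since $xf'/2f$ is the sum of these means, integration gives

$$\ln f(x)\le-\frac L2\ln(1-x^4)+\operatorname{artanh}(x^2)\sum_jy_j.$$

Choose $x^2=3/5$, so that $\operatorname{artanh}x^2=\ln2$, and use $y\ln2\le\lambda y^2+(\ln2)^2/4\lambda$ with $\lambda=0.95$. We have $W_{jj}=(Yz')_j$, where $Y_{jl}=|u_{lj}|^2$ is doubly stochastic. Gaussian linearization and $I_0(2y)\le\exp(y^2)$ give

$$\mathbb E_{z'}\exp(\lambda\|Yz'\|^2)\le\det(1-\lambda YY^{T})^{-1}\le\exp\big(19L\max|u_{jl}|^2\big).$$

By the method of images, $\limsup_L\max|u_{jl}|\le2\sup_m|J_m(2t)|$, which vanishes as $t\to\infty$. Since $\ln(25/12)+(\ln2)^2/3.8<0.861$, Eq. (S10) follows.

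Fix an integer $r$, and let $\mathcal N$ be the full dimension. Call $\boldsymbol n$ regular if $\sum_{\boldsymbol m}|\mathcal U_{\boldsymbol{mn}}(t)|^4\le L\exp(0.862L)/\mathcal N$ for $t=t_0,2t_0,\dots,rt_0$. At most a fraction $r/L$ of the Fock states are irregular. If $\chi$ projects on at most $4^{L/8}$ regular states, then at each of these times Cauchy-Schwarz gives

$$\|\chi\,\mathcal U(t)\chi\|^4\le4^{3L/8}\,L\exp(0.862L)/\mathcal N\to0,$$

because $\frac58\ln4>0.866$. The $r$ time-evolved copies of $\chi$ are thus asymptotically orthogonal. Uniformly in $\chi$ and in normalized $\psi$,

$$\sum_{i=1}^r\|\chi\,\mathcal U(it_0)\psi\|^2\le1+o(1).\tag{S11}$$

Under the uniform law on Fock states, the variables $n_j(n_j-1)$ have means tending to 2, bounded variances, and pair covariances tending to zero. Hence $\operatorname{Tr}(V-g)^2/\mathcal N\to0$. By Markov's inequality, all but a vanishing fraction of the eigenvectors satisfy $\|(V-g)\psi\|=o(1)$ and have weight $o(1)$ on irregular states.

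For these eigenvectors, $\mathcal U(t)\psi$ equals $\psi$ up to a phase and an error of at most $t\|(V-g)\psi\|$. Equation (S11) then gives $\|\chi\psi\|^2\le1/r+o(1)$, and $r$ is arbitrary. In particular, intensities above $4^{-L/8}$ carry total weight $o(1)$, so $S_1\ge[1-o(1)]L\ln4/8$. Each parity sector contains asymptotically half of all states, so the conclusion holds in both. This proves Theorem 4. ∎
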